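# Exact controllability of clamped and free plates under the geometric control condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Riemannian manifold with boundary, we prove that the clamped plate equation is exactly controllable, in arbitrarily short time, from any region that satisfies the geometric control condition. Both interior and boundary controls are treated. Such a result was known for hinged plates since the work of Lebeau, whereas for clamped plates multiplier conditions were required. For planar plates with free edges, we show that the geometric control condition is not enough: when it holds, the plate is observable if and only if the observation region also meets every free boundary component.

The proofs use the factorization method of Le Rousseau and Robbiano. The first-order factors with roots in the lower half-plane yield trace relations that require no observation. These relations turn the plate boundary conditions into one conservative boundary condition for a Helmholtz equation, for which semi-classical measures can be propagated.

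**Contents.** 1. Introduction. 2. Trace relations at the boundary. 3. Propagation of semi-classical measures. 4. Resolvent estimates. 5. Observability and applications. A. Proofs of two technical results.

## 1. Introduction

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$, with interior $\Omega$ and nonempty boundary. Let $\alpha\ge0$ be continuous on $\overline\Omega$. One says that $\alpha$ satisfies the *geometric control condition* (GCC) if all rays of some fixed length meet $\{\alpha>0\}$; see Section 1.1. For the positive Dirichlet Laplace operator $A$, the following result goes back to Lebeau [Leb92] and rests on [BLR92].

**Theorem 1.1.** *Assume that $\alpha$ satisfies GCC and that geodesics have contacts of finite order with $\partial\Omega$. For every $T>0$ there exists $C>0$ such that*
$$\|u\|_{L^2}^2\le C\int_0^T\|\alpha^{1/2}e^{itA}u\|_{L^2}^2\,dt,\qquad u\in L^2(\Omega).$$

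Consider now the plate equation and its conserved energy,
$$\partial_t^2y+By=0,\qquad E(y)=\tfrac12\|\partial_ty\|_{L^2}^2+\tfrac12\|B^{1/2}y\|_{L^2}^2,\tag{1.1}$$
where $B$ is a nonnegative selfadjoint realization of $\Delta^2$. Exact interior controllability amounts to the observability inequality
$$E(y)\le C\int_0^T\!\!\int_\Omega\alpha\,|\partial_ty|^2\,dx\,dt\quad\text{for all finite-energy solutions.}\tag{1.2}$$

For the hinged conditions $y=\Delta y=0$ one has $B=A^2$. Equation (1.1) then splits into two Schrödinger equations, and (1.2) follows from Theorem 1.1. This splitting also underlies [Jaf90, Bur93] and the perturbation results of [BET24].

For the clamped conditions $y=\partial_\nu y=0$, the operator $B^{1/2}$ is not a differential operator and the argument breaks down. We show that the conclusion still holds. The proof applies to all powers of the Laplace operator, so we work in the following setting.

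**(C)** $m\ge2$, $V=H_0^m(\Omega)$, and $B=(-\Delta)^m$ with domain $H^{2m}(\Omega)\cap V$. The clamped plate is the case $m=2$.

**Theorem 1.2 (Interior observability).** *In setting (C), if $\alpha$ satisfies GCC, then (1.2) holds for every $T>0$.*

No assumption is made on the order of contact between geodesics and the boundary.

For $m=2$ and an open set $\Gamma\subset\partial\Omega$, let $\mathcal N$ be the span of the eigenfunctions $\phi$ of $B$ such that $\Delta\phi=0$ on $\Gamma$. These modes are invisible to a measurement of the bending moment on $\Gamma$. Under GCC they are the only obstruction.

**Theorem 1.3 (Boundary observability).** *In setting (C) with $m=2$, assume that $\Gamma$ satisfies the boundary GCC. Then $\mathcal N$ has finite dimension. For every $T>0$ there exists $C>0$ such that*
$$E(y)\le C\int_0^T\!\!\int_\Gamma|\Delta y|^2$$
*for all finite-energy solutions whose initial data are $L^2$-orthogonal to $\mathcal N$.*

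*Moreover, $\mathcal N=\{0\}$ if $\Gamma=\partial\Omega$, or if $\overline\Omega$ and its metric are analytic and $\Gamma$ meets every boundary component.*

Free edges behave differently. We treat them in the physical dimension.

**(F)** $m=2$, $\Omega\subset\mathbb R^2$, and each boundary component is either clamped or free: $\partial\Omega=\Gamma_c\sqcup\Gamma_f$. The Poisson ratio is $\sigma\in(0,1)$, and $B$ is associated with the form
$$\mathfrak a(u,u)=\int_\Omega\sigma|\Delta u|^2+(1-\sigma)|\nabla^2u|^2,\qquad V=\{u\in H^2(\Omega);\ u=\partial_\nu u=0\text{ on }\Gamma_c\}.$$

**Theorem 1.4 (Free edges).** *In setting (F), assume that $\alpha$ satisfies GCC. If every component of $\Gamma_f$ meets $\{\alpha>0\}$, then (1.2) holds for every $T>0$. Otherwise, (1.2) fails for every $T>0$.*

For instance, an annular plate observed only near its outer edge is observable if the inner edge is clamped, and is not observable if the inner edge is free.

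**Corollary 1.5.** *Let $T>0$.*

1. *Assume the hypotheses of Theorem 1.2, or those of the positive part of Theorem 1.4 with $\Gamma_c\neq\emptyset$. Every state in $V\times L^2$ can be driven to rest at time $T$ by the equation $\partial_t^2y+By=\alpha^{1/2}F$, with $F\in L^2((0,T)\times\Omega)$. The solutions of $\partial_t^2y+By+\alpha\partial_ty=0$ satisfy $E(y)(t)\le Ce^{-ct}E(y)(0)$ for some $C,c>0$.*

2. *Assume the hypotheses of Theorem 1.3. Every state in $L^2\times H^{-2}$ can be driven to rest at time $T$ by*
$$\partial_t^2y+\Delta^2y=0,\qquad y_{|\partial\Omega}=1_\Gamma F_0,\qquad\partial_\nu y_{|\partial\Omega}=1_\Gamma F_1.$$
*Here $F_1\in L^2((0,T)\times\Gamma)$, and $F_0$ lies in a fixed subspace of $C_c^\infty((0,T)\times\Gamma)$ of dimension $2\dim\mathcal N$. In particular, one control suffices if $\mathcal N=\{0\}$.*

To our knowledge, the earlier results of this type for clamped plates require a multiplier or convexity condition. We refer to [Lio88], whose appendix by Zuazua treats short times, and to [LT89, Yao00, AB06]. Free edges carrying the control are treated in [Lag89]. Multiplier conditions are strictly more restrictive than GCC [Mil02].

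Without any geometric condition, Le Rousseau and Robbiano [LR20] proved logarithmic decay for the damped clamped plate, and Le Rousseau and Zongo [LZ23] extended this to general boundary conditions. Exact controllability is not studied in these two articles. The decay statement of Corollary 1.5 also bears on a closing remark of [LR20, Section 6], which asks for geometries with better rates.

### 1.1. On the geometric control condition

We fix a closed Riemannian manifold $\tilde\Omega$ that extends $\overline\Omega$. Near the boundary we use normal geodesic coordinates $(x',x_d)\in\partial\Omega\times(-\delta,\delta)$, with $\Omega=\{x_d>0\}$. There,
$$p:=|\xi|_x^2-1=\xi_d^2-r,\qquad r(x,\xi')=1-|\xi'|_x^2,\qquad H_p=2\xi_d\partial_d+(\partial_dr)\partial_{\xi_d}-H_r'.$$
Here $\partial_d=\partial_{x_d}$, and $H'_r$ is the Hamilton field in the variables $(x',\xi')$.

Let $\Sigma=\{p=0,\ x\in\overline\Omega\}$. Its hyperbolic, glancing and diffractive subsets are
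$$\mathcal H=\{x_d=0,\ \xi_d\ne0\},\qquad\mathcal G=\{x_d=\xi_d=0\},\qquad\mathcal G_d=\mathcal G\cap\{\partial_dr>0\}.$$

A *ray* on an interval $I$ is a generalized bicharacteristic in the sense of Melrose and Sjöstrand [Hör85, Definition 24.3.7]. It is a differentiable map $\varrho:I\setminus D\to\Sigma\setminus\mathcal H$ with the following properties.

- One has $\dot\varrho=H_p(\varrho)$ above $\Omega$ and on $\mathcal G_d$.
- One has $\dot\varrho=-H'_r(\varrho)$ on $\mathcal G\setminus\mathcal G_d$.
- Each $t\in D$ is isolated in $D$, and $\varrho$ lies above $\Omega$ at nearby times. The limits $\varrho(t\pm0)$ are the two points of $\mathcal H$ with a given $(x',\xi')$.

We count these one-sided limits as points of the ray. A point of $\Sigma$ above $\partial\Omega$ is *nondiffractive* if the geodesic of $\tilde\Omega$ through it leaves $\overline\Omega$ at arbitrarily small positive or negative times.

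**Definition 1.6** ([BLR92]). The function $\alpha$ satisfies GCC if, for some $L>0$, every ray on $[0,L]$ has a point above $\{\alpha>0\}$. The set $\Gamma$ satisfies the boundary GCC if, for some $L>0$, every ray on $[0,L]$ has a nondiffractive point above $\Gamma$.

### 1.2. Outline of the proof

The idea we take from [LR20, Section 4.5 and Lemma B.1] is to split a higher-order operator into first-order factors near the boundary, and to group them according to the position of their roots. A factor with a root in the lower half-plane controls its own trace, with no boundary condition. In [LR20] this is applied to an operator conjugated by a Carleman weight.

We apply it, without a weight, to the symbol
$$|\xi|^4-1=(\xi_d+i\lambda)\,(\xi_d^2-r)\,(\xi_d-i\lambda),\qquad\lambda=(1+|\xi'|^2)^{1/2}.$$
The first factor gives one trace relation. Together with the two plate conditions, it leaves a single relation for the Helmholtz component $v$. In the clamped case this relation has the form $h\partial_dv+\lambda v=0$.

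Two features matter. The coefficients are real, so no energy crosses the boundary. Also, $\lambda^2+r=2$ stays positive at glancing points, so the traces of $v$ are bounded there. Section 3 deduces that the measure of $v$ obeys the same transport equation as in the Dirichlet problem.

That equation is due to Gérard and Leichtnam [GL93]. Support propagation for such equations is studied in [BL01, BDL24]; we give a proof based on the superposition principle. Evanescent components also occur in the measure analysis of the Lamé system [BL01] and of a hyperbolic Stokes system [CS20]. Transversal reflection for plates is classical [SV97].

The obstruction in Theorem 1.4 is the flexural edge wave found by Konenkov [Kon60]. The passage from resolvent estimates to observability follows [BZ04, Mil05] and the compactness argument of [BLR92].

### 1.3. Some perspectives

We do not claim that GCC is necessary. We also do not know whether the boundary GCC always forces $\mathcal N=\{0\}$. Corners, and junctions between clamped and free arcs, are not covered.

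### 1.4. Notation

The norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$ are $\|\cdot\|$ and $|\cdot|_\partial$, with inner products $(\cdot,\cdot)$ and $(\cdot,\cdot)_\partial$. The space $H^k_h$ has the norm $\|u\|_{k,h}=\sum_{j\le k}h^j\|u\|_{H^j}$. The extension of $w$ by zero to $\tilde\Omega$ is $\underline w$, and $D=-i\partial$. In setting (C) we put $\Gamma_c=\partial\Omega$ and $\Gamma_f=\emptyset$.

Functions depend on a sequence $h\to0$, and we extract subsequences without mention. We set
$$\gamma_0w=w_{|x_d=0},\qquad\gamma_1w=h\partial_dw_{|x_d=0}.$$
Both traces are $O(h^{-1/2})$ in $L^2(\partial\Omega)$ if $w$ is bounded in $H^2_h$.

We write $\mathrm{Op}$ for a tangential semi-classical quantization. The letter $\chi$ denotes a cutoff in $x_d$, supported in the collar and equal to $1$ near $0$.

Let $g_j=O(h^{-1/2})$ in $L^2(\partial\Omega)$ and $c_j\in C^\infty(T^*\partial\Omega)$. We write $\sum_jc_jg_j\equiv0$ if
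$$\Big|\sum_j\mathrm{Op}(ac_j)g_j\Big|_\partial=O(h^{1/2})\qquad\text{for every }a\in C_c^\infty(T^*\partial\Omega).$$
Such relations can be added and multiplied by smooth functions.

### 1.5. Some basic properties

In both settings $B$ is selfadjoint and nonnegative, has compact resolvent, and satisfies $\|u\|_{H^{2m}}\lesssim\|Bu\|+\|u\|$ on $D(B)$. Its kernel is trivial unless $\Gamma_c=\emptyset$, in which case it consists of the affine functions.

On $\Gamma_f$, with arc length $s$ and unit tangent $\mathsf t$, the elements of $D(B)$ satisfy
$$\Delta u-(1-\sigma)\nabla^2u(\mathsf t,\mathsf t)=0,\qquad\partial_\nu\Delta u+(1-\sigma)\partial_s\big(\nabla^2u(\nu,\mathsf t)\big)=0.\tag{1.3}$$

We use the following facts on semi-classical measures [Zwo12, Chapter 5].

- A bounded sequence in $L^2(\tilde\Omega)$ has, after extraction, a nonnegative measure $\mu$ on $T^*\tilde\Omega$.
- If the sequence is bounded in $H^1_h$, the mass of $\mu$ is the limit of the squared $L^2$-norms.
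- Above an open set where $(-h^2\Delta-1)v=o(h)$, the measure is carried by $\{p=0\}$ and $\langle\mu,H_pa\rangle=0$ for test functions $a$.

## 2. Trace relations at the boundary

### 2.1. Splitting of a quasimode

A *quasimode* is a sequence $u\in D(B)$ such that
$$\|u\|=1,\qquad f:=(h^{2m}B-1)u=o(h)\ \text{ in }L^2(\Omega).$$
It is bounded in $H_h^{2m}$. For $0\le k<m$ we set
$$\omega_k=e^{2i\pi k/m},\qquad u_k=\frac1m\sum_{j=0}^{m-1}\omega_k^{-j}(-h^2\Delta)^ju,\qquad v=u_0.$$
The functions $u_k$ are bounded in $H^2_h$, and
$$(-h^2\Delta-\omega_k)u_k=\frac{\omega_k}mf,\qquad\sum_k\omega_k^ju_k=(-h^2\Delta)^ju\quad(0\le j<m).\tag{2.1}$$

**Proposition 2.1.** *There exist real functions $\kappa_0,\kappa_1\in C^\infty(T^*\partial\Omega)$ and a sequence $g=O(h^{-1/2})$ in $L^2(\partial\Omega)$ such that*
$$\gamma_0v\equiv-\kappa_1g,\qquad\gamma_1v\equiv\kappa_0g,\tag{2.2}$$
*and, in $T^*\partial\Omega$,*
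$$\mathcal U:=\{\kappa_0^2+r\kappa_1^2>0\}\supset\{r\ge0\}.\tag{2.3}$$
*Above $\Gamma_c$ one has $\kappa_0^2+r\kappa_1^2=m$ and $g=m^{-1}(h\partial_d)^mu_{|x_d=0}$. There, each trace satisfies $\gamma_iu_k\equiv c_{ik}g$ for some smooth function $c_{ik}$.*

The proof is given in Sections 2.3 and 2.4.

### 2.2. Roots with negative imaginary part

For $k\ge1$, let $\lambda_k$ be the principal square root of $|\xi'|_x^2-\omega_k$. It is a tangential symbol of order one, and $\operatorname{Re}\lambda_k\gtrsim\langle\xi'\rangle$.

**Lemma 2.2.** *For $k\ge1$ we have $\gamma_1u_k+\lambda_k\gamma_0u_k\equiv0$.*

**Proof.** Let $\Lambda=\mathrm{Op}(\lambda_k)$. In the collar,
$$-h^2\Delta-\omega_k=(-h\partial_d+\Lambda)(h\partial_d+\Lambda)+hR_1,$$
with $R_1$ bounded from $H^1_h$ to $L^2$. By (2.1), the function $q=(h\partial_d+\Lambda)\chi u_k$ satisfies $(-h\partial_d+\Lambda)q=O(h)$ in $L^2$.

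We multiply by $\bar q$ and integrate with respect to $dx'dx_d$. The Gårding inequality gives
$$\tfrac h2|\gamma_0q|_\partial^2+c\|q\|^2\le Ch\|q\|.$$
Hence $|\gamma_0q|_\partial=O(h^{1/2})$. We conclude by applying $\mathrm{Op}(a)$, since $\mathrm{Op}(a)\Lambda=\mathrm{Op}(a\lambda_k)+O(h)$ on $L^2(\partial\Omega)$. ∎

### 2.3. Clamped components

Let $G=(h\partial_d)^mu_{|x_d=0}$. Consider a polynomial $\Pi(X)=\Pi_0(X^2)+X\Pi_1(X^2)$ of degree at most $m$, with coefficients smooth on $T^*\Gamma_c$. Let $c$ be its coefficient of $X^m$. We claim that
$$cG\equiv\Pi_0(-r)\gamma_0v+\Pi_1(-r)\gamma_1v+\sum_{k\ge1}\Pi(-\lambda_k)\gamma_0u_k.\tag{2.4}$$

By Lemma 2.2, the right-hand side is equivalent to
$$\sum_{i=0,1}\ \sum_{k\ge0}\Pi_i(|\xi'|^2-\omega_k)\,\gamma_iu_k.$$
We expand in powers of $-\omega_k$. By (2.1), $\sum_k(-\omega_k)^j\gamma_iu_k=\gamma_i((h^2\Delta)^ju)$. As $u$ vanishes to order $m$ on $\Gamma_c$, this trace is $0$ if $2j+i<m$ and is $G$ if $2j+i=m$. This proves (2.4).

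We now group the factors associated with the decaying solutions:
$$Q(X)=\prod_{k=1}^{m-1}(X+\lambda_k)=Q_0(X^2)+XQ_1(X^2),\qquad\kappa_i=Q_i(-r).$$
The set of the $\lambda_k$ is stable under conjugation, so $\kappa_0$ and $\kappa_1$ are real. Evaluating $Q(X)Q(-X)$ at $X^2=-r$ gives
$$\kappa_0^2+r\kappa_1^2=\prod_{k=1}^{m-1}(\lambda_k^2+r)=\prod_{k=1}^{m-1}(1-\omega_k)=m.$$

With $\Pi=Q$ and $\Pi=XQ$, relation (2.4) yields
$$\kappa_0\gamma_0v+\kappa_1\gamma_1v\equiv0,\qquad-r\kappa_1\gamma_0v+\kappa_0\gamma_1v\equiv G.$$
Solving this system gives (2.2) with $g=G/m$.

Finally, take $\Pi=Q/(X+\lambda_k)$. The $\lambda_j$ are pairwise distinct, so $\Pi(-\lambda_k)\neq0$, and (2.4) expresses $\gamma_0u_k$ in terms of $g$. Lemma 2.2 does the same for $\gamma_1u_k$.

### 2.4. Free components

Here $m=2$. With $w=u_1$ we have $u=v+w$ and $h^2\Delta u=w-v$. Set $\beta=(1-\sigma)|\xi'|^2$.

We multiply the two conditions (1.3) by $h^2$ and $h^3$ respectively. The curvature terms carry an extra factor $h$, so they are $O(h^{1/2})$. We obtain
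$$\gamma_0(w-v)+\beta\gamma_0(v+w)\equiv0,\qquad\gamma_1(w-v)-\beta\gamma_1(v+w)\equiv0.$$
Eliminating $w$ with Lemma 2.2 gives (2.2) with
$$g=-\gamma_0v,\qquad\kappa_1=1,\qquad\kappa_0=(1+|\xi'|^2)^{1/2}\Big(\frac{1-\beta}{1+\beta}\Big)^2.$$
If $r=0$, then $\kappa_0=\sqrt2\,\sigma^2/(2-\sigma)^2>0$. Thus (2.3) holds, and Proposition 2.1 is proved. ∎

## 3. Propagation of semi-classical measures

### 3.1. Statement of the result

Let $u$ be a quasimode and let $\mu$ be the measure of $\underline v$.

**Proposition 3.1.**

1. *For $b\in C_c^\infty(\mathcal U)$, the sequence $\mathrm{Op}(b)g$ is bounded in $L^2(\partial\Omega)$.*
2. *If $\mu(\Sigma)>0$, then for every $L>0$ the support of $\mu$ contains a ray on $[0,L]$.*
3. *If $g\to0$ in $L^2(\Gamma)$, then the support of $\mu$ contains no nondiffractive point above $\Gamma$.*

We shall use the following localization property.

**Lemma 3.2.** *Let $\mathcal U'\subset T^*\partial\Omega$ be open. Assume that $\mathrm{Op}(b)\gamma_iu_k$ is bounded for $i=0,1$ and all $b\in C_c^\infty(\mathcal U')$. Then the measure $\mu_k$ of $\underline{u_k}$ satisfies $(|\xi|^2-\omega_k)\mu_k=0$ above $\Omega$, and also on the set where $(x',\xi')\in\mathcal U'$.*

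**Proof.** By (2.1), $(-h^2\Delta-\omega_k)\underline{u_k}$ is $o(1)$ in $L^2$, up to boundary terms. These have the form $\gamma_iu_k\otimes h(h\partial_d)^j\delta_{x_d=0}$, $j\le1$, with smooth bounded coefficients.

Apply a semi-classical operator whose symbol has compact support in one of the two regions. Above $\Omega$, the boundary terms contribute $O(h^\infty)$. In the second region we may insert a tangential cutoff supported in $\mathcal U'$, and they contribute $O(h^{1/2})$. The claim follows. ∎

### 3.2. A commutator identity

Write the volume form in the collar as $J\,dx'dx_d$, with $J=1$ on the boundary. In this section and the next we replace $v$ by $J^{1/2}v$ and use the volume $dx'dx_d$. This preserves $\mu$ and (2.2).

The equation becomes $Pv=o(h)$, where $P=(hD_d)^2-R$. The operator $R$ is tangential and formally selfadjoint, with principal symbol $r$.

Let $a_0,a_1\in C_c^\infty([0,\delta)\times T^*\partial\Omega)$ be real. Set $K_j=\mathrm{Op}(a_j)$, $K_j'=[\partial_d,K_j]$ and $K=K_0+K_1hD_d$. Integration by parts in $x_d$ gives
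$$\begin{aligned}\frac ih([P,K]v,v)={}&i(K_0\gamma_1v,\gamma_0v)_\partial-i(K_0\gamma_0v,\gamma_1v)_\partial\\&-(K_1\gamma_1v,\gamma_1v)_\partial-(K_1R\gamma_0v,\gamma_0v)_\partial\\&+h(iK_0'\gamma_0v+K_1'\gamma_1v,\gamma_0v)_\partial\\&+\frac ih\big((Kv,Pv)-(Pv,K^*v)\big).\end{aligned}\tag{3.1}$$
The traces of $Pv$ cancel in this computation, so the identity extends from smooth functions to $H^2$. The left-hand side and the third line are $O(1)$. The last line is $o(1)$.

Take $a_0=0$ and $a_1=\chi b^2$, with $b\in C_c^\infty(\mathcal U)$ real. When we substitute (2.2), the errors are $O(h^{1/2})O(h^{-1/2})$. Those due to the symbolic calculus are $O(h)O(h^{-1})$. Therefore
$$\big|\mathrm{Op}\big(b\,(\kappa_0^2+r\kappa_1^2)^{1/2}\big)g\big|_\partial^2=O(1).$$
This proves part 1 of Proposition 3.1. By (2.2) and Lemma 3.2, $\mu$ is carried by $\Sigma$ in the region where $(x',\xi')\in\mathcal U$.

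### 3.3. The transport equation

By part 1, the sequence $g$ has a measure $\mu_g$ on $\mathcal U$. We set
$$\mu_\partial=(\kappa_0^2+r\kappa_1^2)\mu_g\ge0.$$

For $b\in C_c^\infty([0,\delta)\times\mathcal U)$ and $j=0,1,2$, we claim that
$$(\mathrm{Op}(b)(hD_d)^jv,v)\to\langle\mu,b\,\xi_d^j\rangle.\tag{3.2}$$
Let $\theta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. The sequence $\underline v$ is bounded in $H_h^{1/4}$, so inserting $\theta(hD_d/M)$ in front of it causes an error $O(M^{-1/4})$. Letting $h\to0$ and then $M\to\infty$ gives the case $j=0$.

For $j=1$ we also use
$$\underline{hD_dv}=hD_d\underline v+ih\gamma_0v\otimes\delta_{x_d=0}.$$
After $\theta(hD_d/M)\mathrm{Op}(b)$ is applied, the last term is $O(h^{1/2})$ for fixed $M$. For $j=2$ we use $(hD_d)^2v=Rv+o(1)$, and $r=\xi_d^2$ on $\Sigma$. This proves (3.2).

We now pass to the limit in (3.1), for $a_0,a_1$ supported in $[0,\delta)\times\mathcal U$. The two terms containing $K_0$ cancel in the limit, because $\kappa_0$ and $\kappa_1$ are real. The third line tends to zero by part 1. Hence
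$$\langle\mu,H_p(a_0+a_1\xi_d)\rangle=-\langle\mu_\partial,a_{1|x_d=0}\rangle.$$
Taking $a_0=0$ and $a_1$ supported in $\{r<0\}$ shows that $\mu_\partial$ is carried by the compact set $\{r\ge0\}$.

By (2.3), we may reduce $\delta$ so that the part of $\Sigma$ in the collar projects into a compact subset of $\mathcal U$. By the Malgrange division theorem, any smooth function has the form $a_0+a_1\xi_d$ on $\{p=0\}$ in the collar. The field $H_p$ is tangent to $\{p=0\}$. A partition of unity and interior invariance therefore give, for every $a\in C^\infty(T^*\tilde\Omega)$,
$$\int_\Sigma H_pa\,d\mu=-\int_{\{r\ge0\}}\frac{a(x',0,\xi',\sqrt r)-a(x',0,\xi',-\sqrt r)}{2\sqrt r}\,d\mu_\partial.\tag{3.3}$$
The quotient is extended by continuity to $r=0$.

### 3.4. End of the proof of Proposition 3.1

Part 2 is a consequence of the following lemma, proved in Appendix A.1.

**Lemma 3.3.** *Let $\mu\ne0$ and $\mu_\partial$ be finite nonnegative measures, on $\Sigma$ and $\{r\ge0\}$ respectively, that satisfy (3.3). For every $L>0$, the support of $\mu$ contains a ray on $[0,L]$.*

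Under the assumption of part 3, $\mu_\partial$ vanishes above $\Gamma$. By (3.3), $\mu$ is invariant under the geodesic flow of $\tilde\Omega$ near each point of $\Sigma$ above $\Gamma$. Its support lies above $\overline\Omega$, and thus contains no nondiffractive point there. ∎

## 4. Resolvent estimates

**Theorem 4.1.** *Under the hypotheses of Theorem 1.2, or of the positive part of Theorem 1.4, there exist $C,h_0>0$ such that*
$$\|u\|\le C\big(h^{-1}\|(h^{2m}B-1)u\|+\|\alpha^{1/2}u\|\big),\qquad u\in D(B),\ 0<h\le h_0.$$
*Under the hypotheses of Theorem 1.3, the same estimate holds with $|h^2\Delta u|_{L^2(\Gamma)}$ in place of $\|\alpha^{1/2}u\|$.*

For free edges we need one more lemma, proved after the theorem. Set
$$e=h^4\big(\sigma|\Delta u|^2+(1-\sigma)|\nabla^2u|^2\big).$$

**Lemma 4.2.** *In setting (F), let $u$ be a quasimode that tends to zero in $L^2_{\rm loc}(\Omega)$. On each component of $\Gamma_f$, any weak limit of $(e+|u|^2)\,dx$ is a constant multiple of arc length.*

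**Proof of Theorem 4.1.** If the estimate fails, there is a quasimode $u$ whose observation term tends to zero.

We first show that $\mu(\Sigma)=0$. In the interior case, let $\psi\in C^\infty(\overline\Omega)$ be supported in $\{\alpha>0\}$. Then $\psi u\to0$ in $L^2$, and hence in $H_h^{2m-1}$ by interpolation. It follows that $\mu$ vanishes above $\{\alpha>0\}$. In the boundary case, $g=h^2\Delta u/2\to0$ in $L^2(\Gamma)$, so part 3 of Proposition 3.1 applies. In both cases, GCC and part 2 of that proposition give $\mu(\Sigma)=0$.

Above $\Gamma_c$, the set $\mathcal U$ is the whole cotangent bundle. By Propositions 2.1 and 3.1, Lemma 3.2 applies to every $u_k$ with $\mathcal U'=T^*\Gamma_c$. The symbol $|\xi|^2-\omega_k$ does not vanish for $k\ge1$, and $\mu(\Sigma)=0$. Hence the measure of $\underline u=\sum_k\underline{u_k}$ vanishes above $\Omega\cup\Gamma_c$.

For a smooth function $\psi$ that vanishes near $\Gamma_f$, the sequence $\underline{\psi u}$ is bounded in $H^1_h(\tilde\Omega)$. Therefore $\|\psi u\|\to0$. If $\Gamma_f=\emptyset$, this contradicts $\|u\|=1$.

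Otherwise Lemma 4.2 applies. The limit of $(e+|u|^2)dx$ vanishes on $\{\alpha>0\}$, and this set contains an arc of each free component. The limit thus vanishes on $\Gamma_f$. Again $\|u\|\to0$, a contradiction. ∎

**Proof of Lemma 4.2.** Use the coordinates $(s,x_2)$ near one free component. For a smooth real periodic function $\psi(s)$, set
$$X=\chi(x_2)\big(\psi(s)\partial_s+x_2\psi'(s)\partial_2\big).$$
This vector field is tangent to the boundary.

Let $\mathsf n=\partial_2$, and define the curvature $k$ by $\mathsf t'=k\mathsf n$. On the boundary,
$$\nabla_{\mathsf t}X=\psi'\mathsf t+k\psi\,\mathsf n,\qquad\nabla_{\mathsf n}X=-k\psi\,\mathsf t+\psi'\mathsf n.$$
Thus, on the boundary, the Jacobian matrix $X'$ is the sum of $\psi'\,\mathrm{Id}$ and an antisymmetric matrix. In particular $\operatorname{div}X=2\psi'$ there.

We have $Xu\in V$ and $\|Xu\|=O(h^{-1})$. Hence
$$2\operatorname{Re}\big(h^4\mathfrak a(u,Xu)-(u,Xu)\big)=2\operatorname{Re}(f,Xu)=o(1).\tag{4.1}$$
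In Cartesian coordinates,
$$\nabla^2(Xu)=X(\nabla^2u)+{}^tX'\,\nabla^2u+\nabla^2u\,X'+O(|\nabla u|).$$

The last term contributes $O(h)$ to (4.1). The antisymmetric part of $X'$ contributes nothing, because $e$ is invariant under rotations of the Hessian. By interpolation, $e\to0$ in $L^1_{\rm loc}(\Omega)$, so continuous coefficients of $e$ and $|u|^2$ that vanish on the boundary contribute $o(1)$. The left-hand side of (4.1) therefore equals
$$\int_\Omega\big(X(e-|u|^2)+4\chi\psi'e\big)\,dx+o(1)=2\int_\Omega\chi\psi'\,(e+|u|^2)\,dx+o(1).$$
The limit measure annihilates $\psi'$ for every periodic $\psi$, which proves the lemma. ∎

## 5. Observability and applications

### 5.1. Observability up to a compact term

For a solution of (1.1), set $Y_\pm=\partial_ty\pm iB^{1/2}y$ and $Y=(Y_+,Y_-)$. Then
$$Y(t)=e^{itS}Y(0),\qquad S=\operatorname{diag}(B^{1/2},-B^{1/2}),\qquad\|Y\|^2=4E(y).$$
The observation operator is
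$$\mathcal CY=\alpha^{1/2}(Y_++Y_-)\qquad\text{or}\qquad\mathcal CY=\big(\Delta B^{-1/2}(Y_+-Y_-)\big)_{|\Gamma}.$$
We write $|\mathcal CY|$ for its $L^2$-norm. The inequality $|\phi|_\partial\lesssim\|\phi\|^{3/4}\|\phi\|_{H^2}^{1/4}$ shows that, in both cases,
$$|\mathcal CY|\lesssim\|Y\|+\|Y\|^{3/4}\|SY\|^{1/4}.\tag{5.1}$$

We also have
$$\int_0^T|\mathcal Ce^{itS}Y|^2dt\le C_T\|Y\|^2.\tag{5.2}$$
In the boundary case this is the classical hidden regularity [Lio88]. It follows by integrating in time the identities, with $X=\chi\partial_d$,
$$\operatorname{Re}(\Delta^2y,Xy)=\tfrac12|\Delta y|_\partial^2+O(E),\qquad\operatorname{Re}(\partial_t^2y,Xy)=\tfrac d{dt}\operatorname{Re}(\partial_ty,Xy)+O(E).$$

**Lemma 5.1.** *Under the hypotheses of Theorem 4.1, for every $T>0$,*
$$\|Y\|^2\le C_T\Big(\int_0^T|\mathcal Ce^{itS}Y|^2dt+\|(S+i)^{-1}Y\|^2\Big),\qquad Y\in L^2\times L^2.\tag{5.3}$$

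**Proof.** By (5.2) we may assume $Y\in D(S)$. For large $\tau>0$, write $Y=(\phi,0)+Y'$, where $\phi=1_{[\tau/2,2\tau]}(B^{1/2})Y_+$. The spectral theorem and (5.1) give
$$\|SY'\|+\tau\|Y'\|+\tau^{3/4}|\mathcal CY'|\lesssim\|(S-\tau)Y\|.$$

Apply Theorem 4.1 with $h=\tau^{-1/m}$. We take $u=\phi$ in the interior case and $u=\tau B^{-1/2}\phi$ in the boundary case. Then $\|u\|$ is comparable to $\|\phi\|$, the observation term is $|\mathcal C(\phi,0)|$, and
$$h^{-1}\|(h^{2m}B-1)u\|\lesssim\tau^{1/m-1}\|(S-\tau)Y\|.$$
For $\tau<0$ we exchange the two components. Since $m\ge2$, we obtain
$$\|Y\|\lesssim|\tau|^{-1/2}\|(S-\tau)Y\|+|\mathcal CY|,\qquad|\tau|\ge\tau_0.$$

Let $\theta\in C_c^\infty(0,T)$ have unit $L^2$-norm. We apply this estimate to $\hat\theta(\tau-S)Y$, the Fourier transform of $\theta(t)e^{itS}Y$. For $\tau_1\ge\tau_0$, the Plancherel formula gives
$$\|Y\|^2\lesssim\tau_1^{-1}\|\theta'\|_{L^2}^2\|Y\|^2+\int|\theta\,\mathcal Ce^{itS}Y|^2dt+\int_{|\tau|\le\tau_1}\|\hat\theta(\tau-S)Y\|^2d\tau.$$
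The first term on the right is absorbed for large $\tau_1$. The last is bounded by $C\|(S+i)^{-1}Y\|^2$, because $\hat\theta$ decays rapidly. ∎

### 5.2. Proofs of Theorems 1.2 and 1.3, and of the positive part of Theorem 1.4

The operator $(S+i)^{-1}$ is compact. In the boundary case the observation vanishes on $\mathcal N\times\mathcal N$, so (5.3) shows that $\dim\mathcal N<\infty$.

Let $\mathcal Y$ be the space of states under consideration. It is $\mathcal N^\perp\times\mathcal N^\perp$ in the boundary case, and $\{Y_+-Y_-\perp\ker B\}$ in the interior case. It is closed and invariant under $e^{itS}$. By (5.2), (5.3) and weak compactness, it suffices to prove that
$$\mathcal K=\{Y\in\mathcal Y;\ \mathcal Ce^{itS}Y=0\text{ on }(0,T)\}$$
is trivial.

By (5.3), $\mathcal K$ has finite dimension. For $Y\in\mathcal K$, apply (5.3) on $(0,T/2)$ to $(e^{i\varepsilon S}Y-Y)/\varepsilon$. These quotients are bounded, so $Y\in D(S)$ and $SY\in\mathcal K$. If $\mathcal K\ne\{0\}$, it thus contains an eigenvector of $S$. This eigenvector has the form $(\phi,0)$ or $(0,\phi)$, where $\phi$ is an eigenfunction of $B$ with positive eigenvalue, or the form $(\phi,\phi)$ with $\phi\in\ker B$.

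In the boundary case we get $\phi\in\mathcal N\cap\mathcal N^\perp$, a contradiction.

In the interior case, $\phi$ vanishes on a nonempty open set. If $\phi$ is affine, it is zero. Otherwise we split it as in (2.1), with $h$ chosen so that $f=0$. Each component solves a second-order elliptic equation and vanishes on that open set. Unique continuation gives $\phi=0$, again a contradiction.

It remains to prove the last assertion of Theorem 1.3. Let $B\phi=\tau^2\phi$ with $\tau>0$, and assume $\Delta\phi=0$ on $\partial\Omega$. Then $w=\Delta\phi+\tau\phi$ solves $(-\Delta+\tau)w=0$ and vanishes on the boundary, so $w=0$. Thus $\phi$ solves a Helmholtz equation with zero Cauchy data, and $\phi=0$.

In the analytic case, $\phi$ is analytic up to the boundary. If $\Delta\phi$ vanishes on $\Gamma$, it vanishes on every component that $\Gamma$ meets, and the previous argument applies. ∎

### 5.3. Proof of the negative part of Theorem 1.4

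The following lemma is proved in Appendix A.2.

**Lemma 5.2.** *Let $\Gamma_1$ be a free component. There exist $u^{(n)}\in V$ and $\tau_n>0$ such that $\|u^{(n)}\|=1$ and $\|(B^{1/2}-\tau_n)u^{(n)}\|\to0$, and such that $u^{(n)}\to0$ in $L^2$ outside every neighborhood of $\Gamma_1$.*

Assume that $\alpha=0$ on $\Gamma_1$. By continuity, $\|\alpha^{1/2}u^{(n)}\|\to0$. The solution with initial data $(0,u^{(n)})$ has energy $1/2$. Uniformly on $[0,T]$ it satisfies
$$\partial_ty=\cos(tB^{1/2})u^{(n)}=\cos(t\tau_n)u^{(n)}+o(1)\quad\text{in }L^2.$$
Hence (1.2) fails. ∎

### 5.4. Controllability and stabilization

**Proof of Corollary 1.5.** The control statement in part 1 is dual to (1.2) [Lio88]. For a bounded damping $\alpha$, exponential decay is equivalent to the validity of (1.2) for some $T$ [Har89]. This proves part 1.

In part 2, solutions are defined by transposition, using (5.2). If $B\phi=\tau^2\phi$, then
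$$\Big(\frac{d^2}{dt^2}+\tau^2\Big)(y,\phi)=\int_\Gamma\big(F_0\,\partial_\nu\Delta\bar\phi-F_1\,\Delta\bar\phi\big).$$
The control $F_1$ therefore does not act on $\mathcal N$. By duality, Theorem 1.3 shows that it exactly controls the component orthogonal to $\mathcal N$.

For a nonzero eigenfunction $\phi\in\mathcal N$, the trace $\partial_\nu\Delta\phi$ does not vanish identically on $\Gamma$. Otherwise both functions $\Delta\phi\pm\tau\phi$ would solve second-order elliptic equations with zero Cauchy data on $\Gamma$, and would vanish.

Let $(\phi_j)$ be a real eigenbasis of $\mathcal N$, with eigenvalues $\tau_j^2$. The functions $e^{\pm it\tau_j}\partial_\nu\Delta\phi_j$ are then linearly independent on $(0,T)\times\Gamma$. They admit a biorthogonal family in $C_c^\infty((0,T)\times\Gamma)$. We choose $F_0$ in the span of this family so that the $\mathcal N$-component is at rest at time $T$. We then choose $F_1$ to cancel the orthogonal component. ∎

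## Appendix A. Proofs of two technical results

### A.1. Proof of Lemma 3.3

*Two negligible sets.* Let $\theta\in C_c^\infty(\mathbb R)$ be even, nonnegative and equal to $1$ near $0$.

Take $a=x_d\xi_d\,\theta(x_d/\varepsilon)$ in (3.3). The right-hand side is zero. Dominated convergence gives $\int_{\{x_d=0\}}\xi_d^2\,d\mu=0$, that is, $\mu(\mathcal H)=0$.

Next take $a=b\,\xi_d\,\theta(\xi_d/\varepsilon)$, where $b(x,\xi')\ge0$ has compact support in the part of the collar where $\partial_dr>0$. The right-hand side is nonpositive. In the limit, $\int_{\{\xi_d=0\}}b\,\partial_dr\,d\mu\le0$. Hence $\mu(\mathcal G_d)=0$.

Thus $\mu$ is carried by the $\sigma$-compact set $\Sigma_*=\Sigma\setminus(\mathcal H\cup\mathcal G_d)$.

*Construction of a curve.* We use the following case of the superposition principle [AGS08, Theorem 8.2.1].

> Let $\mathfrak m$ be a probability measure on $\mathbb R^N$ and let $\mathbf b$ be a bounded Borel vector field with $\operatorname{div}(\mathbf b\,\mathfrak m)=0$. For each compact interval $I$ there is a probability measure on $C(I;\mathbb R^N)$, carried by absolutely continuous solutions of $\dot c=\mathbf b(c)$, under which $c(t)$ has law $\mathfrak m$ for every $t$.

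Let $\iota,\iota',\iota''$ be smooth Euclidean embeddings of $\tilde\Omega$, $T^*\partial\Omega$ and $T^*\tilde\Omega$. Let $\rho$ be a defining function of $\Omega$, and set
$$\Phi(x,\xi)=\big(\iota(x),\ \chi(x_d)\iota'(x',\xi'),\ \rho(x)\iota''(x,\xi)\big).$$
On $\Sigma$, this map identifies only the pairs of reflected points. Above $\Omega$ it is an embedding. Above $\partial\Omega$ it does not depend on $\xi_d$.

Normalize $\mu$ and set $\mathfrak m=\Phi_*\mu$. Let $\mathbf b=(H_p\Phi)\circ(\Phi_{|\Sigma_*})^{-1}$, extended by zero. Applying (3.3) to functions of $\Phi$ gives $\operatorname{div}(\mathbf b\,\mathfrak m)=0$.

By superposition and the Fubini theorem, there is a Lipschitz integral curve $c$ on $[-1,L+1]$ with
$$c(t)\in\Phi(\Sigma_*\cap\operatorname{supp}\mu)\quad\text{for almost every }t.\tag{A.1}$$
Let $D=c^{-1}(\Phi(\mathcal H))$, and set $\varrho=\Phi^{-1}\circ c$ outside $D$. The map $\varrho$ is continuous because $\Sigma$ is compact. By (A.1), its values and one-sided limits belong to $\operatorname{supp}\mu$.

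*The curve is a ray.* Above $\Omega$, it is an integral curve of $H_p$. Near the boundary, the functions $x_d$, $x'$, $\xi'$ and $\xi_d^2=r$ are Lipschitz in $t$. Almost everywhere they satisfy
$$\dot x_d=2\xi_d,\qquad(\dot x',\dot\xi')=-H'_r,\qquad\tfrac d{dt}\xi_d^2=2\xi_d\,\partial_dr.$$
Thus $(x',\xi')$ is of class $C^1$. By considering $(\xi_d^2+\varepsilon)^{1/2}$, we also see that $|\xi_d|$ is Lipschitz, with derivative bounded by $|\partial_dr|$.

Let $x_d(t_0)=0$. There are four cases.

1. *$|\xi_d(t_0)|>0$.* By (A.1), the zeros of $x_d$ near $t_0$ form a null set. On nearby intervals where $x_d>0$, the function $x_d$ is strictly monotone, so it cannot vanish at both ends. Hence $t_0$ is an isolated zero, and a reflection occurs at $t_0$.

2. *$\xi_d=0$ and $\partial_dr>0$ at $t_0$.* The nearby zeros again form a null set. Where $x_d>0$ we have $\ddot x_d=2\partial_dr>0$, and a positive convex function cannot vanish at both ends of an interval. Hence $t_0$ is an isolated zero, and $\varrho$ is an integral curve of $H_p$ across $t_0$.

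3. *$\xi_d=\partial_dr=0$ at $t_0$.* Then $\xi_d$ and $x_d$ are $o(|t-t_0|)$, so $\dot\varrho(t_0)=-H'_r$.

4. *$\xi_d=0$ and $\partial_dr<0$ at $t_0$.* Set $r_0=r(x',0,\xi')$. Near $t_0$ we have $r_0\ge\xi_d^2+c_0x_d$ with $c_0>0$, and $\dot r_0=-H'_rr_0=O(x_d)=O(r_0)$. The Gronwall lemma gives $x_d=\xi_d=0$ near $t_0$, so $\dot\varrho=-H'_r$.

These are the conditions of Section 1.1. ∎

### A.2. Proof of Lemma 5.2

*The straight edge.* For $\eta>0$, let $M(\eta):H^2(\mathbb R_+)\to H^2(\mathbb R_+)'$ be associated with the form
$$\int_0^\infty\sigma|W''-\eta^2W|^2+(1-\sigma)\big(|W''|^2+2\eta^2|W'|^2+\eta^4|W|^2\big)\,dz.$$
The selfadjoint realization of $M(1)$ is $(\partial_z^2-1)^2$, with the conditions $W''=\sigma W$ and $W'''=(2-\sigma)W'$ at $z=0$. Its essential spectrum is $[1,\infty)$.

For $0<\varepsilon<1$, the decaying solutions at energy $\varepsilon^2$ are spanned by $e^{-z\sqrt{1\mp\varepsilon}}$. The boundary conditions give a nonzero $2\times2$ matrix with determinant
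$$\sqrt{1+\varepsilon}\,(1-\sigma-\varepsilon)^2-\sqrt{1-\varepsilon}\,(1-\sigma+\varepsilon)^2.$$
This is negative at $\varepsilon=1-\sigma$ and positive at $\varepsilon=1$. Hence $M(1)$ has a simple isolated eigenvalue $\mathcal E_0\in(0,1)$, with an exponentially decaying normalized eigenfunction $W_*$.

By scaling, $W_*(\eta\,\cdot)$ is an eigenfunction of $M(\eta)$ with eigenvalue $\mathcal E_0\eta^4$. Differentiation in $\eta$ gives
$$\langle M'(1)W_*,W_*\rangle=4\mathcal E_0\ne0.\tag{A.2}$$

Set $M_0=M(1)-\mathcal E_0$. The operator $M_0+\langle\cdot,W_*\rangle W_*$ is invertible from $H^2$ to $(H^2)'$. It remains so after conjugation by $e^{cz}$, for small $c>0$. Thus $M_0W=F$ has a solution in $e^{-cz}H^2$ whenever $F\in e^{-cz}(H^2)'$ and $\langle F,W_*\rangle=0$. This solution depends linearly and continuously on $F$.

*The curved edge.* Let $\ell$ be the length of $\Gamma_1$, and let $h=\ell/(2\pi n)$. We look for
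$$u=\chi(x_2)e^{is/h}W(s,x_2/h),\qquad\mathcal E=\mathcal E_0+h\mathcal E_1+h^2\mathcal E_2,$$
where $W$ is smooth and periodic in $s$, with values in $e^{-cz}H^2$.

Write a test function $\tilde u\in V$ as $e^{is/h}\tilde W(s,x_2/h)$ in the collar. In $h^4\mathfrak a(u,\tilde u)-\mathcal E(u,\tilde u)$, move all $s$-derivatives onto $W$ and expand the coefficients in powers of $x_2=hz$. Up to the factor $h$ from the change of variables, this gives the operator $M_0+hM_1+h^2M_2$, with
$$M_1=M'(1)D_s+N_1(s)-\mathcal E_1,\qquad M_2=N_2(s,D_s)-\mathcal E_2.$$
The remainder is $O(h^3)\|\tilde W\|_{L^2_sH^2_z}$.

The forms $N_1$ and $N_2$ involve at most two $z$-derivatives of each argument, and their coefficients are polynomial in $z$. This growth is absorbed by decreasing $c$. The form $N_1$ does not depend on $\mathcal E_1$ or $\mathcal E_2$, and $N_2$ does not depend on $\mathcal E_2$.

We take
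$$W=b_0(s)W_*+h\big(b_1(s)W_*+W_1\big)+h^2W_2.$$
By (A.2), the equation of order $h$ can be solved for $W_1$ if
$$\mathcal Lb_0=0,\qquad\mathcal L=4\mathcal E_0D_s+q_1(s)-\mathcal E_1,\qquad q_1=\langle N_1W_*,W_*\rangle.$$
Choose $\mathcal E_1$ to be the mean of $q_1$. There is then a periodic solution $b_0$ that vanishes nowhere.

The equation of order $h^2$ can be solved for $W_2$ if $\mathcal Lb_1=\mathcal E_2b_0+q_2$, where $q_2(s)$ is already determined. This condition reads
$$4\mathcal E_0D_s(b_1/b_0)=\mathcal E_2+q_2/b_0.$$
It has a periodic solution once $\mathcal E_2$ is chosen so that the right-hand side has mean zero.

After normalization in $L^2$, the function $u$ is bounded in $H^2_h$, concentrates on $\Gamma_1$, and satisfies
$$|h^4\mathfrak a(u,\tilde u)-\mathcal E(u,\tilde u)|\lesssim h^3\|\tilde u\|_{2,h},\qquad\tilde u\in V.$$
Taking $\tilde u=u$ gives $\operatorname{Im}\mathcal E=O(h^3)$, so we may replace $\mathcal E$ by its real part.

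Since $\|\tilde u\|_{2,h}\lesssim\|(1+h^4B)^{1/2}\tilde u\|$, the spectral theorem yields
$$\|(h^2B^{1/2}-\mathcal E^{1/2})u\|\lesssim\|(1+h^4B)^{-1/2}(h^4B-\mathcal E)u\|\lesssim h^3.$$
The lemma follows with $\tau_n=\mathcal E^{1/2}h^{-2}$. ∎
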